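\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\const}{\mathrm{const}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\dv}{div}
\newtheorem{Th}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Cor}{Corollary}

\title{Space-times of nonzero mass are determined by their unparameterized geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Suppose a space-time of dimension $\ge 4$ contains an asymptotically flat spacelike end with timelike ADM energy-momentum. We prove that every metric with the same unparameterized geodesics is a constant multiple of the given one. Nothing is assumed about the second metric or about the kind of matter. In particular, a 4-dimensional isolated system satisfying the dominant energy condition is flat or geodesically rigid. We also list, near almost every point, all 4-dimensional Einstein--Maxwell, perfect fluid and scalar field space-times whose connection is not determined by their unparameterized geodesics.
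\end{abstract}

\section{Definitions and results}

Throughout, $(M^n,g)$ is a smooth connected manifold of signature $(-,+,\dots,+)$, $n\ge4$, and $T=\Ric-\frac12(\tr_g\Ric)\,g$ is its stress-energy tensor. A second metric $\bar g$, of any signature, is \emph{geodesically equivalent} to $g$ if the two metrics share their geodesics up to reparameterization, and \emph{affinely equivalent} to $g$ if they share their Levi-Civita connection. We call $g$ \emph{geodesically rigid} if the metrics $\const\cdot g$ are the only ones geodesically equivalent to it.

Distant freely falling bodies are observed as unparameterized geodesics, so a rigid metric is one that such observations determine up to the unit of length. Our subject is the question, posed in this form by Matveev \cite[Subproblem 2.1]{M}, of which space-times of physical interest are rigid. The following are not:
\begin{enumerate}
\item metrics of constant curvature;
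\item metrics with a parallel symmetric tensor other than $\const\cdot g$, such as products and pp-waves;
\item warped products $\pm dt^2+f(t)^2h$, which include the Friedmann--Lema\^itre--Robertson--Walker (FLRW) metrics. They have the same geodesics as
$\pm\frac{dt^2}{(f^2+c)^2}+\frac{f^2}{c(f^2+c)}h$.
\end{enumerate}

Our main result is that a massive isolated system is always rigid. Put $m=n-1$. An \emph{asymptotically flat end} is a spacelike hypersurface $\Sigma\subset M$, identified with $\{x\in\R^m: r=|x|>r_0\}$, whose induced metric $h$ and second fundamental form $K$ satisfy, together with $T$,
\begin{equation}\label{AF}
h_{ij}-\delta_{ij}=O_2(r^{-q}),\qquad K_{ij}=O_1(r^{-q-1}),\qquad T_{ab}=O(r^{-m-\nu})
\end{equation}
for some $q>\max(\frac12,m-3)$ and $\nu>0$. Components refer to the frame formed by the unit normal $e_0$ and $e_i=\partial_i$. The symbol $O_k$ means that each of the first $k$ derivatives gains a factor $r^{-1}$. The Schwarzschild rate is $q=m-2$. Up to a common positive factor, the ADM energy and momentum are
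\[
E=\tfrac12\lim_{r\to\infty}\oint_{S_r}(\partial_jh_{ij}-\partial_ih_{jj})\tfrac{x^i}{r},\qquad
P_i=\lim_{r\to\infty}\oint_{S_r}(K_{ij}-K_{kk}\delta_{ij})\tfrac{x^j}{r}.
\]

\begin{Th}\label{main}
If $(M^n,g)$, $n\ge4$, contains an asymptotically flat end with $E^2>|P|^2$, then $g$ is geodesically rigid.
\end{Th}

The hypotheses concern one end of one hypersurface. They include no completeness, no energy condition and no bound on derivatives of $T$. The decay of $T$ cannot be weakened to $\nu=0$, see \S\ref{counter}. The positive mass theorem now gives the following dichotomy.

\begin{Cor}\label{cor1}
Let $(M^4,g)$ be globally hyperbolic and satisfy the dominant energy condition. Suppose it has a spacelike Cauchy surface which is the union of a compact set and finitely many (at least one) asymptotically flat ends, on which \eqref{AF} holds with $O_k$ for all $k$. Then $g$ is flat or geodesically rigid.
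\end{Cor}

For the classical kinds of matter in dimension 4 we can dispense with asymptotic conditions and list all exceptions. Given geodesically equivalent $g$ and $\bar g$, let $U\subset M$ be the open set where their connections differ. ``Almost every point'' means every point of an open dense subset. The hypothesis of the next theorem covers perfect fluids with any equation of state, a minimally coupled real scalar field with any potential, and pure radiation, each with any cosmological constant.

\begin{Th}\label{fluid}
Let $n=4$, and let $T-pg$ have rank $\le1$ for some function $p$. If $\bar g$ is geodesically equivalent to $g$, then near almost every point of $U$ the metric $g$ has one of the following forms. Here $\varepsilon=\pm1$, $f=f(t)$, $f'\ne0$, and $a\neq0$, $c$, $\kappa$, $D$ are constants.
\begin{itemize}
\item[\rm(I)] $\varepsilon dt^2+f^2h$, where $h$ is a 3-dimensional metric of constant curvature.
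\item[\rm(II)] $\varepsilon dt^2+f^2h$, where $f''=cf$ and $\Ric_h-2\varepsilon(f'^2-ff'')h$ has rank $\le1$.
\item[\rm(III)] $\dfrac{dr^2}{(r^2+a)Q}+\varepsilon(r^2+a)dz^2+r^2h$, where $h$ is a 2-dimensional metric of curvature $\kappa$, and
\[
Q=\frac\kappa a+\frac D{r^2}\qquad\text{or}\qquad Q=\frac\kappa a+\frac{Dr^2}{2r^2+a}.
\]
\item[\rm(IV)] $dt^2+f^2\bigl(dx^2+2\,du\,dv+H(x,u)du^2\bigr)+\varepsilon\,du^2$, where either $ff''=f'^2$, or $f''=cf$ and $H_{xx}=2\varepsilon c$.
\end{itemize}
Conversely, every Lorentz metric in this list satisfies the hypothesis on $T$ and locally has a geodesically but not affinely equivalent metric.
\end{Th}

Family (I) contains the FLRW metrics and the metrics of constant curvature. The perfect fluids in (II) are stiff. The first family in (III) contains anisotropic homogeneous cosmologies, and the second contains Tolman's stellar model IV \cite{T}.

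Next we consider the Einstein--Maxwell equations
\begin{equation}\label{EM}
R_{ij}-\Lambda g_{ij}=F_{is}F_j{}^s-\tfrac14F_{st}F^{st}g_{ij},\qquad dF=d{*F}=0,\qquad \Lambda=\const .
\end{equation}

\begin{Th}\label{maxwell}
Let $n=4$, let $(g,F)$ satisfy \eqref{EM}, and let $\bar g$ be geodesically equivalent to $g$. Then near almost every point of $U$ either $F=0$ and $g$ has constant curvature, or $\Lambda=0$ and
\begin{equation}\label{wave}
\begin{gathered}
g=dt^2+t^2\Bigl(dx^2+\cos^2\!x\,\bigl(2\,du\,dv+(v^2+H(x,u))du^2\bigr)\Bigr),\qquad
(\cos^2\!x\,H_x)_x=-2e^{2\alpha x+2\beta},\\
F=du\wedge\mathrm{Re}\bigl(e^{(1-i\alpha)\zeta+\beta+i\gamma}d\zeta\bigr),\qquad \zeta=\log t+ix,
\end{gathered}
\end{equation}
where $\alpha,\beta,\gamma$ are real functions of $u$. Conversely, \eqref{wave} solves \eqref{EM} and has a geodesically but not affinely equivalent metric.
\end{Th}

The field in \eqref{wave} is null. So if $F$ is non-null on a dense set, the geodesics determine the connection. For fluids we obtain a similar statement.

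\begin{Cor}\label{cor2}
Let $n=4$ and $T=(\rho+p)u\otimes u+pg$, with $u$ unit timelike and $\rho+p\ne0$. Every metric geodesically equivalent to $g$ is affinely equivalent to it in each of the following cases:
\begin{enumerate}
\item $p$ is constant (dust with a cosmological constant), and $g$ is not FLRW on any open set;
\item the vorticity of $u$ and $d(\rho-p)$ are nonzero on a dense set.
\end{enumerate}
\end{Cor}

The classical result in this area is Petrov's \cite{P}: in four dimensions, the geodesics of a nonflat vacuum metric determine its connection. See also Hall and Lonie \cite{HL1}. Kiosak and Matveev extended it to Einstein metrics \cite{KM1}, which is the case $F=0$ of Theorem \ref{maxwell}. In \cite{KM2} they allowed arbitrary matter, but required $\bar g$ to have the same stress-energy tensor as $g$; they also showed that this local statement fails for $n\ge5$. We put no condition on $\bar g$. The FLRW metrics were analysed in \cite{HL2,N}, and special holonomy in \cite{HL3}. Metrics with a rank condition as in Theorem \ref{fluid} and constant scalar curvature were studied in \cite{KK}. Matveev \cite{M} proved that generic metrics are rigid, and described the 4-dimensional geodesically equivalent pairs without imposing field equations.

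The closest model for Theorem \ref{main} is the work of Beig and Chru\'sciel \cite{BC}, who relate the asymptotics of Killing vectors to the ADM momentum. We do not claim that the metrics in our lists are new as exact solutions; for instance, \eqref{wave} belongs to Kundt's class \cite[Ch.~31]{ES}.

\section{Proof of Theorem \ref{main}}

\subsection{Plan of the proof}

Geodesically equivalent metrics correspond to solutions $A$ of a linear equation, recalled in \S\ref{standard}. In \S\ref{asym} we show that along $\Sigma$ a nontrivial solution is asymptotic to a homogeneous polynomial of degree $d\in\{0,1,2\}$. The integrability condition then constrains the Weyl tensor, up to errors too small to carry mass. In \S\ref{mass} we write the energy-momentum, viewed as a covector $\cP$, as a flux of the Weyl tensor. In \S\ref{d12} ($d=1,2$) and \S\ref{d0} ($d=0$) we find a nonzero causal vector $\xi$ with $\cP(\xi)=0$. This is impossible if $E^2>|P|^2$.

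\subsection{Standard formulas}\label{standard}

We write $(X\odot Y)Z=\la Y,Z\ra X+\la X,Z\ra Y$ and $(X\wedge Y)Z=\la Y,Z\ra X-\la X,Z\ra Y$. The curvature is viewed as the symmetric operator $R(X\wedge Y)=R(X,Y)$ on skew-adjoint endomorphisms.

By Sinjukov \cite{S}, $\bar g$ is geodesically equivalent to $g$ if and only if the self-adjoint endomorphism $A=|\det\bar g/\det g|^{1/(n+1)}\bar g^{-1}g$ satisfies
\begin{equation}\label{basic}
\nabla_XA=\lambda\odot X,\qquad \lambda=\tfrac12\grad\tr A .
\end{equation}
Every nondegenerate solution comes from a metric, and locally every solution becomes nondegenerate after adding $\const\cdot\Id$. The connections differ exactly where $\lambda\ne0$, and $\bar g=\const\cdot g$ exactly when $A=\const\cdot\Id$.

Put $B=-\nabla\lambda=B_0-\mu\,\Id$, where $B_0$ is self-adjoint and trace-free. The triple $(A,\lambda,\mu)$ satisfies a closed linear homogeneous system of first order \cite{S}, so it vanishes identically if it vanishes at one point. The Ricci identity applied to \eqref{basic} gives
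\begin{equation}\label{sect}
[R(Z),A]=[Z,B]\qquad\text{for all skew-adjoint }Z.
\end{equation}
In particular, $B_0$ is a bilinear expression in $R$ and $A$.

We use the following algebraic fact from the theory of sectional operators \cite{BKM,B}. \emph{If an algebraic curvature tensor $R$ and self-adjoint $A,B$ satisfy \eqref{sect}, then $B=b(A)$ for a polynomial $b$, and}
\begin{equation}\label{Rb}
R(Z)-R_b(Z)\ \text{ commutes with }A,\qquad\text{where } R_b(Z)=\tfrac{d}{dt}\big|_{t=0}b(A+tZ).
\end{equation}
We take $\deg b$ smaller than the degree of the minimal polynomial of $A$. For $b=t^k$ we have $R_b(X\wedge Y)=\sum_{i+j=k-1}A^iX\wedge A^jY$. The Ricci endomorphism of this tensor is
\begin{equation}\label{Ricb}
\sum_{i+j=k-1}(\tr A^i)A^j-kA^{k-1}=(n-k)A^{k-1}+\text{lower powers of }A.
\end{equation}
Call $A$ \emph{cyclic} if all its eigenvalues have geometric multiplicity one. Then only polynomials in $A$ commute with $A$. These are self-adjoint, so $R=R_b$.

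Recall also that in Lorentz signature a self-adjoint endomorphism has Jordan blocks of size at most 3, and at most one pair of nonreal eigenvalues, which are simple.

\subsection{Behavior of solutions at infinity}\label{asym}

We may assume $q\le m-2$. Fix an irrational $\delta$ with $m-2-q<\delta<\min(1,q)$, and decrease $\nu$ so that $m+\nu\le q+2+\delta$. The frame $e_a$ identifies the tangent spaces of $M$ along $\Sigma$ with Minkowski space $V=\R e_0\oplus\R^m$. For the rest of this section, $\la\,,\ra$ is the Minkowski product, which differs from $g$ by $O(r^{-q})$, and $|\cdot|$ is the Euclidean norm.

By the Gauss and Codazzi equations, $R_{abij}=O(r^{-q-2})$. The components $R_{0i0j}$ are determined by these and by $\Ric$. Hence
\begin{equation}\label{RW}
R=W+O(r^{-m-\nu}),\qquad W=O(r^{-q-2}),
\end{equation}
where $W(x)$ is a Ricci-flat algebraic curvature tensor on $V$.

\begin{Lemma}\label{lasym}
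Let $A\neq\const\cdot\Id$ solve \eqref{basic} on $M$. Then $A=A_\infty+O(r^{d-\delta})$ along $\Sigma$, where one of the following holds:
\begin{itemize}
\item $d=2$ and $A_\infty=\frac c2\,x\odot x$ with $0\ne c\in\R$;
\item $d=1$ and $A_\infty=a\odot x$ with $0\ne a\in V$;
\item $d=0$, $A_\infty=C$ is constant and not a multiple of $\Id$, and $\lambda=O(r^{-1-\delta})$.
\end{itemize}
\end{Lemma}

\begin{proof}
Write $A$ with upper indices. The connection coefficients of our frame are $O(r^{-q-1})$, and $B_0=O(r^{-q-2}|A|)$. Therefore
\begin{equation}\label{sys}
\partial_iA=\lambda\odot e_i+O(r^{-q-1}|A|),\qquad
\partial_i\lambda=\mu e_i+O(r^{-q-1}|\lambda|+r^{-q-2}|A|).
\end{equation}
We avoid the equation for $\mu$, since it involves derivatives of $T$. By a \emph{model} we mean a pair $s=(\frac c2x\odot x+a\odot x+C,\ cx+a)$, and we put $|s|_k=4^k|c|+2^k|a|+|C|$. Let $D_k=\{2^k\le\max_i|x^i|\le2^{k+2}\}$, and let $N_k$ be the norm $\sup_{D_k}(|A|+r|\lambda|)$.

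First we find a model $s_k$ within $\const\cdot2^{-kq}N_k$ of $(A,\lambda)$ in this norm. Rescale $D_k$ to unit size, so that the errors in \eqref{sys} become $O(\epsilon)$ with $\epsilon=2^{-kq}N_k$. The set $D_k$ is a union of $2m$ overlapping boxes. Within a box, integration along segments gives
\[
\lambda(y)-\lambda(z)\in\R(y-z)+O(\epsilon).
\]
Fix three noncollinear points $z_1,z_2,z_3$ of the box. After subtracting a field $cx+a$ we have $\lambda(z_1),\lambda(z_2)=O(\epsilon)$. Then $\lambda(z_3)$ is within $O(\epsilon)$ of two different lines through $0$, so it is $O(\epsilon)$. For every $y$ in the box, two of the lines $\R(y-z_j)$ form an angle bounded below, so $\lambda(y)=O(\epsilon)$. The fields $cx+a$ obtained from overlapping boxes agree up to $O(\epsilon)$. Integrating the first equation of \eqref{sys} now gives $s_k$.

For large $k$ it follows that $N_k\le\const\,|s_k|_k$. Comparing $s_k$ and $s_{k+1}$ on $D_k\cap D_{k+1}$, we get
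\begin{equation}\label{step}
|s_{k+1}-s_k|_k\le\const\cdot2^{-k\delta}|s_k|_k .
\end{equation}
In particular, $|s_k|_k=O(4^k)$.

Suppose $|s_k|_k=O(2^{k\sigma})$, where $\sigma-\delta\notin\mathbb Z$. By \eqref{step}, the coefficient of degree $j$ in $s_k$ has increments $O(2^{k(\sigma-\delta-j)})$. It converges if $j>\sigma-\delta$, and its limit is zero if $j>\sigma$. Summing the increments gives $|s_k-s|_k=O(2^{k(\sigma-\delta)})$, where the model $s$ is zero or homogeneous of a degree $d\in(\sigma-\delta,\sigma]$. If $s\ne0$, we repeat the argument with $\sigma=d$ and obtain the required expansion. If $s=0$, we repeat it with $\sigma-\delta$ in place of $\sigma$.

Starting from $\sigma=2$, we either obtain an expansion with $A_\infty\ne0$ or reach $\sigma<0$. In the latter case all coefficients tend to zero, and \eqref{step} gives $|s_k|_k\le\const\cdot2^{-k\delta}\sup_{l\ge k}|s_l|_l$. So $s_k=0$ for large $k$. Then $A$ and $\lambda$ vanish on $\Sigma$ for large $r$, and by \eqref{sys} so does $\mu$. Hence $A=0$ on $M$.

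Finally, if $A_\infty=c\,\Id$, then the solution $A-c\,\Id$ tends to zero along $\Sigma$. By what we have just proved it vanishes, which is excluded.
\end{proof}

Dividing \eqref{sect} by $r^d$ and using \eqref{RW}, we obtain
\begin{equation}\label{approx}
[W(Z),r^{-d}A_\infty]=[Z,B']+O(r^{-m-\nu}),\qquad Z\in\mathfrak{so}(V),
\end{equation}
where $B'=r^{-d}B_0+O(r^{-m-\nu})$ is self-adjoint and trace-free on $V$.

\subsection{The energy-momentum as a flux of curvature}\label{mass}

Expressions for the ADM momentum through curvature go back to Ashtekar and Hansen \cite{AH}. We derive the version we need. After increasing $r_0$, extend $h$ and $K$ smoothly to $\R^m$ and put
\[
\Omega_{klij}=\tfrac12(\partial_l\partial_ih_{kj}+\partial_k\partial_jh_{li}-\partial_k\partial_ih_{lj}-\partial_l\partial_jh_{ki}),\qquad
\Omega_{0kij}=-\Omega_{k0ij}=\partial_iK_{jk}-\partial_jK_{ik}.
\]
The 2-forms $\Omega_{ab}=\frac12\Omega_{abij}dx^i\wedge dx^j$ are closed. With the appropriate sign convention for $K$, the Gauss and Codazzi equations give $\Omega_{abij}=W_{abij}+O(r^{-m-\nu})$. By the divergence theorem, the covector
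\[
\cP(\xi)=\int_{\R^m}\bigl(\tfrac12\xi^0\Omega_{ijij}+\xi^i\Omega_{0jij}\bigr)dx
\]
has components $(E,-P_i)$. The integrand is the linearization of $T(\xi,e_0)$ and is $O(r^{-m-\nu})$.

Let $\vol$ be the volume form of $V$. For $\xi,\zeta\in V$ define closed forms on $\R^m$, where $dx^0=0$, by
\begin{align*}
\Gamma(\xi)&=\vol_{abcd_1\dots d_{n-3}}\,\xi^a\,\Omega^{bc}\wedge dx^{d_1}\wedge\dots\wedge dx^{d_{n-3}},\\
\Gamma(\xi,\zeta)&=\vol_{abcd_1\dots d_{n-3}}\,\xi^a\zeta^{d_1}\,\Omega^{bc}\wedge dx^{d_2}\wedge\dots\wedge dx^{d_{n-3}}.
\end{align*}
Then $\Gamma(\xi)=dx^i\wedge\Gamma(\xi,e_i)$. The same expressions can be formed on $V$ from any algebraic curvature tensor. The first is then a nonzero constant times the Hodge dual of the Einstein tensor contracted with $\xi$. For a Ricci-flat tensor $W$, the second is a constant times the Hodge dual of $W(\xi,\zeta,\cdot,\cdot)$. Both facts follow by writing the product of two volume forms as a generalized Kronecker symbol.

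Fix $\chi\in C_c^\infty(\R^m)$ equal to 1 near the origin, and put $\chi_L(x)=\chi(x/L)$. For a constant $c_n\ne0$ we obtain
\begin{equation}\label{flux}
c_n\cP(\xi)=\lim_{L\to\infty}\int\chi_L\,\Gamma(\xi)=-\lim_{L\to\infty}\int d\chi_L\wedge x^i\,\Gamma(\xi,e_i).
\end{equation}

\subsection{The cases $d=1$ and $d=2$}\label{d12}

\begin{Lemma}\label{lalg}
Let $y\in\R^m$ be a unit vector, let $a\in V$, and put $\vartheta=|a-\la a,y\ra y|$. Let $W$ be Ricci-flat and $B'$ self-adjoint and trace-free. If
$|[W(Z),a\odot y]-[Z,B']|\le\epsilon|Z|$ for all $Z\in\mathfrak{so}(V)$, then
\[
\vartheta\,|W(\cdot)y|+|B'|\le\const\cdot\epsilon ,
\]
with a constant depending only on $n$.
\end{Lemma}

\begin{proof}
Write $a=\la a,y\ra y+\vartheta v$ with $v\perp y$ and $|v|=1$. Put $J(Z)=\vartheta W(Z)y\in y^\perp$. For bounded $Z$, $Y$ and $w\perp y$ we have
\begin{equation}\label{lin}
\la v,w\ra\la J(Z),w\ra+\la Zw,B'w\ra=O(\epsilon),\quad
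\tr\bigl(X\mapsto J(X\wedge Y)\bigr)=0,\quad \la B'y,y\ra=O(\epsilon).
\end{equation}
The first relation is the hypothesis, evaluated as a quadratic form on $w$. The second holds because $W$ is Ricci-flat. For the third, note that $X\mapsto[X\wedge y,B']y$ has trace $n\la B'y,y\ra$, while $X\mapsto[W(X\wedge y),a\odot y]y$ has trace zero.

The left-hand sides of \eqref{lin} are linear in $(J,B')$ and depend continuously on the pair $(y,v)$, which ranges over a compact set. So it suffices to show that the homogeneous system has only the zero solution.

For $w\perp y,v$, the first equation says that $B'w$ is orthogonal to $\mathfrak{so}(V)w=w^\perp$, so $B'w\in\R w$. Thus $B'$ is a scalar $\tau$ on $\{y,v\}^\perp$, and
\[
B'=\tau\,\Id+\alpha\,y\odot y+\beta\,y\odot v+\tfrac\gamma2\,v\odot v .
\]
For general $w\perp y$, the first equation now shows that $J(Z)$ is the projection of $Z(\beta y+\gamma v)$ to $y^\perp$. The second equation becomes $(n-1)\beta y+(n-2)\gamma v=0$. Hence $\beta=\gamma=0$ and $J=0$. The third equation and $\tr B'=0$ give $\tau+2\alpha=n\tau+2\alpha=0$, so $B'=0$.
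\end{proof}

We apply the lemma to \eqref{approx} with $y=x/r$.

If $d=2$, we take $a=\frac c2y$ and get $B'=O(r^{-m-\nu})$. Then \eqref{approx} reads $c\,(W(Z)y)\odot y=O(r^{-m-\nu})$, so $W(\cdot)y=O(r^{-m-\nu})$.

If $d=1$, we get $W(\cdot)y=O(r^{-m-\nu}/\vartheta(y))$. The function $1/\vartheta$ is integrable over $S^{m-1}$. Indeed, it is bounded if $a\notin\R^m$. Otherwise $\vartheta=|a|\sin\angle(a,y)$, and $m-1\ge2$.

Since $|x^i\Gamma(\xi,e_i)|\le\const\cdot r\,(|W(\cdot)y|+r^{-m-\nu})$, the last integral in \eqref{flux} is $O(L^{-\nu})$ in both cases. Thus $\cP=0$.

\subsection{The case $d=0$}\label{d0}

Here the errors will be small only on average. For a function $f$ defined for large $r$, we write $f\approx0$ if
\[
\lim_{L\to\infty}\int f(x)\varphi(x/L)\,dx=0\qquad\text{for all }\varphi\in C_c^\infty(\R^m\setminus\{0\}).
\]
For tensors and forms this is meant componentwise. Functions of order $O(r^{-m-\nu})$, and first derivatives of functions of order $O(r^{1-m-\nu})$, are $\approx0$.

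Let $\gamma\approx0$ be a closed form on $\R^m$, and let $\omega$ be a constant form of complementary and positive degree. Then
\begin{equation}\label{stokes}
\lim_{L\to\infty}\int\chi_L\,\omega\wedge\gamma=0 .
\end{equation}
To see this, write $\omega$ as the differential of a form with linear coefficients and integrate by parts. In particular, by \eqref{flux},
\begin{equation}\label{kernel}
\text{if } W(\cdot)\xi\approx0,\ \text{ then }\ \cP(\xi)=0 .
\end{equation}

The equation $[W(Z),C]=[Z,B']$ is linear in $(W,B')$ with constant coefficients. So we may change $W$ and $B'$ by $O(r^{-m-\nu})$ and assume that it holds exactly. Then $\hat B=B'-\mu\,\Id$ lies in the algebra $\R[C]$ of polynomials in $C$. Since $\lambda=O(r^{-1-\delta})$, we have
\begin{equation}\label{dl}
\partial_i\lambda=-\hat Be_i+O(r^{-m-\nu}).
\end{equation}

\begin{Lemma}\label{lcomm}
Either $[W(Z),C]\approx0$ for all $Z$, or $E=0$.
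\end{Lemma}

\begin{proof}
Suppose first that $n=4$ and $C$ has a Jordan block of size 3. We show that $B'=0$. If $C$ is cyclic, then $W=R_b$, and $b$ is constant by \eqref{Ricb}. Otherwise we may subtract a scalar and assume that $C$ is nilpotent, with blocks of sizes 3 and 1. Let $k$ and $w$ be the eigenvectors of these blocks. The skew-adjoint operators commuting with $C$ are the multiples of $k\wedge w$. So $W-R_b$ is a multiple of $(k\wedge w)\otimes(k\wedge w)$, whose Ricci endomorphism is a multiple of $C^2$. For $b=b_0+b_1t+b_2t^2$, formula \eqref{Ricb} gives $3b_1\Id+2b_2C\in\R C^2$. Again $b$ is constant.

In all other cases, $V$ is spanned by vectors $\xi$ with $\dim\R[C]\xi\le n-2$. For such a $\xi$, choose a unit vector $X\in\R^m$ orthogonal to $\R[C]\xi$. By \eqref{dl}, $\partial_X\la\lambda,\xi\ra=O(r^{-m-\nu})$. We integrate this from $x$ to infinity along a half-line $x\pm tX$ on which $r$ increases, and obtain $\lambda=O(r^{1-m-\nu})$. Now \eqref{dl} gives $\hat Be_i\approx0$. Hence $\hat B\approx\beta\,e_0\odot e_0$ for a function $\beta$. If $e_0\odot e_0\notin\R[C]$, it follows that $\hat B\approx0$, and the first alternative holds.

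Let $e_0\odot e_0\in\R[C]$. Then $Ce_0=c_0e_0$, and $c_0-C$ is invertible on $\R^m$. Applying $[W(Z),C]=[Z,\hat B]$ to $e_0$, we get $(c_0-C)W(Z)e_0\approx-2\beta Ze_0$. So $W_{0i0j}\approx\beta S_{ij}$ for a constant invertible symmetric matrix $S$.

The tensor $G_{ij}=\Omega_{kikj}-\frac12\Omega_{klkl}\delta_{ij}$ satisfies $\partial_jG_{ij}=0$. Since $W$ is Ricci-flat, $G_{ij}\approx W_{0i0j}\approx\beta S_{ij}$ and $\beta\tr S\approx0$. With $\varphi=S_{ij}x^i\partial_j\chi$ we have
\[
(m-2)E=-\lim\int\chi_LG_{ii}=\lim\int G_{ij}x^i\partial_j\chi_L=\lim\int\beta(x)\varphi(x/L)\,dx .
\]
If $\tr S\ne0$, then $\beta\approx0$ and $E=0$. If $\tr S=0$, then $\int\varphi=0$. As $\R^m\setminus\{0\}$ is connected and $S$ is invertible, $\varphi=S_{ij}\partial_j\psi_i$ for some $\psi_i\in C_c^\infty(\R^m\setminus\{0\})$. The last limit then equals $\lim\int G_{ij}(x)(\partial_j\psi_i)(x/L)\,dx=0$.
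\end{proof}

By the lemma, we may assume $W\approx W'$, where $W'$ is Ricci-flat and all $W'(Z)$ commute with $C$.

Suppose $C$ has a single eigenvalue $c$. The highest nonzero power of $C-c$ has isotropic image, so it is $\pm k\odot k$ for a null vector $k$. Then $W'(\cdot)k=0$, and $\cP(k)=0$ by \eqref{kernel}.

Otherwise the generalized eigenspaces of $C$ give a nontrivial orthogonal splitting $V=V_1\oplus V_2$, where $V_1$ contains a timelike vector $\xi$. All $W'(Z)$ preserve this splitting. By the symmetries of the curvature tensor, $W'=W_1\oplus W_2$ with $W_j$ Ricci-flat on $V_j$. If $\dim V_1=1$, then $\cP(\xi)=0$ by \eqref{kernel}.

If $\dim V_1\ge2$, write $\Gamma(\xi)$ in linear coordinates adapted to the splitting, and sort its terms by the indices of $\Omega^{bc}$. Up to constant factors we obtain:
\begin{itemize}
\item a constant $(n-3)$-form times $\Omega^{bc}$, with one index in each $V_j$;
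\item $\vol_{V_2}\wedge\gamma_1$, where $\gamma_1=(\vol_{V_1})_{abcd\dots}\,\xi^a\Omega^{bc}\wedge dx^d\wedge\cdots$ (absent if $\dim V_1=2$);
\item $\iota_\xi\vol_{V_1}\wedge\gamma_2$, where $\gamma_2=(\vol_{V_2})_{bcd\dots}\,\Omega^{bc}\wedge dx^d\wedge\cdots$ (absent if $\dim V_2=1$).
\end{itemize}
In each term, the first factor is constant of positive degree and the second is closed. The second factor is also $\approx0$. Indeed, replacing $\Omega$ by $W'$ turns it into the restriction to $\R^m$ of, respectively, a mixed component of $W'$, the dual of the Einstein tensor of $W_1$ contracted with $\xi$, and the dual of the scalar curvature of $W_2$. All of these vanish. By \eqref{stokes} and \eqref{flux}, $\cP(\xi)=0$.

Thus a solution $A\ne\const\cdot\Id$ forces $\cP$ to vanish on a nonzero causal vector, which contradicts $E^2>|P|^2$. Theorem \ref{main} is proved.

\section{Proof of Theorems \ref{fluid} and \ref{maxwell}}

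\subsection{Reduction to three cases}

Now $n=4$. We work near almost every point of $U$. So $\lambda\ne0$, and we may assume that the Jordan type of $A$ and all ranks that occur are constant. We use two results of Bolsinov and Matveev.
\begin{itemize}
\item An eigenvalue of $A$ that has geometric multiplicity $\ge2$ on an open set is locally constant there \cite{BM2}.
\item (Splitting and gluing \cite{BM1}.) Suppose the characteristic polynomial of $A$ is a product of coprime real monic polynomials $\chi_1,\chi_2$. Then locally $M=M_1\times M_2$ and
\begin{equation}\label{split}
A=A_1\oplus A_2,\qquad g=h_1(\chi_2(A_1)\cdot,\cdot)+h_2(\chi_1(A_2)\cdot,\cdot),
\end{equation}
where $A_j$ solves \eqref{basic} on $(M_j,h_j)$ and has characteristic polynomial $\chi_j$. Conversely, \eqref{split} builds a solution from two solutions with disjoint spectra.
\end{itemize}
If $A$ is not cyclic, it has a constant real eigenvalue of geometric multiplicity $\ge2$, which we shift to zero. Since $\lambda\ne0$, its algebraic multiplicity is 2 or 3. This leaves three cases.

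In each case we first prove Theorem \ref{fluid}, whose hypothesis says that $\Ric-\alpha g$ has rank $\le1$ for some function $\alpha$. We then show that \eqref{EM} has no solution with non-null $F$. For such a solution, the Ricci endomorphism would be diagonalizable with two double eigenvalues $\Lambda\pm e$, $e\ne0$. Null fields are treated in \S\ref{null}.

\subsection{The case of cyclic $A$}

Here $R=R_b$ with $\deg b\le3$. If $\deg b\le1$, the curvature is constant. Otherwise, by \eqref{Ricb}, $\Ric=\tilde b(A)$ for a polynomial $\tilde b$ of degree 1 or 2. Since $A$ is cyclic, the kernel of $\tilde b(A)-\alpha$ has dimension at most $\deg\tilde b$. So $\Ric-\alpha g$ cannot have rank $\le1$.

For a non-null Maxwell field, $\tilde b$ must have degree 2. Up to a common factor, $\tilde b-\Lambda\mp e$ are then the characteristic polynomials $\chi_1,\chi_2$ of $A$ on the two eigenspaces of $\Ric$. They are coprime and differ only in the constant term. Thus $\tr A_1=\tr A_2$ in \eqref{split}. These are functions on different factors, so they are constant. This contradicts $\lambda\ne0$.

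\subsection{The case of a double eigenvalue}

By \eqref{split}, $A=A_1\oplus0$ and $g=g_1+r^2h$ is a warped product with 2-dimensional base and fibre, where $r^2=\const\cdot\det A_1$. The base is totally geodesic, so $A_1$ solves \eqref{basic} for $g_1$. It is invertible and not scalar, and
\[
\psi:=\grad\log r=A_1^{-1}\lambda\ne0 .
\]
We have $b=b_0+b_1t+b_2t^2$. The skew-adjoint operators commuting with $A$ are those of the fibre. By \eqref{Rb}, $R-R_b$ is a function $\sigma$ times the projection onto them. Let $\kappa_1$ and $\kappa$ be the curvatures of $g_1$ and $h$. Comparison with the curvature of a warped product gives
\begin{equation}\label{wp}
\kappa_1=b_2\tr A_1+b_1,\qquad \nabla\grad r=-r(b_2A_1+b_1),\qquad \frac{\kappa-g_1(\grad r,\grad r)}{r^2}=b_1+\sigma,
\end{equation}
\begin{equation}\label{ric2}
\Ric=(b_2\tr A_1+3b_1)\Id+(2b_2A_1\oplus\sigma\,\Id).
\end{equation}
In particular, $b_1$ and $b_2$ are functions on the base. Put $\tilde A=(\tr A_1)\Id-A_1$. With gradients taken along the base, we have
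\begin{equation}\label{bianchi}
\grad b_1+\tilde A\grad b_2=2b_2\lambda,\qquad \grad\sigma+2\sigma\psi=\tilde A\grad b_2 .
\end{equation}
The first equation results from inserting \eqref{wp} and $\dv A_1=3\lambda$ into the identity $\dv\nabla\grad r-\grad\Delta r=\kappa_1\grad r$. The derivative of the last equation of \eqref{wp} is $\grad(b_1+\sigma)=2b_2\lambda-2\sigma\psi$, which gives the second.

Suppose $\Ric-\alpha g$ has rank $\le1$. Then it vanishes on the fibre, and $2b_2A_1-\sigma$ is degenerate. If $b_2=0$, then $\sigma=0$ and the curvature is constant. Let $b_2\ne0$. Then $\sigma=2b_2y$ for a real eigenvalue $y$ of $A_1$, and $\kappa$ is constant by \eqref{wp}. With $\ell=\log|b_2|$, the second equation of \eqref{bianchi} reads
\begin{equation}\label{ell}
(2y-\tilde A)\grad\ell+2\grad y+4y\psi=0 .
\end{equation}

Assume that $A_1$ is a Jordan block. Then $\lambda=\grad y=y\psi$, so $\lambda$ is an eigenvector of $A_1$ and is therefore null. Hence $\nabla_{\grad r}\grad r=0$, and \eqref{wp} gives $b_1=-b_2y$. The first equation of \eqref{bianchi} becomes $(y-A_1)\grad b_2=3b_2\lambda$. But \eqref{ell} gives $A_1\grad\ell=-6\lambda$, so $\grad b_2$ is proportional to $\lambda$. It follows that $b_2\lambda=0$, a contradiction.

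So $A_1$ has a second eigenvalue $w\ne y$. By splitting, there are orthogonal coordinates on the base with $A_1=\mathrm{diag}(w(x_1),y(x_2))$. The components of \eqref{ell} are
\[
\partial_1\ell=-2w'/w,\qquad (2y-w)\,\partial_2\ell+4y'=0 .
\]
The first gives $\partial_1\partial_2\ell=0$. Differentiating the second with respect to $x_1$ gives $w'\partial_2\ell=0$, and hence $w'y'=0$. Thus one eigenvalue is constant.

After replacing $A$ by $\pm A$ and rescaling $r$ and $h$, we have $A_1=\mathrm{diag}(r^2,-a)$. By \eqref{split}, $g$ has the shape (III) with some function $Q$ of $s=r^2$. For any such metric, $r^{-1}\nabla\grad r=\mathrm{diag}\bigl(((s+a)Q)_s,\,Q\bigr)$. So \eqref{wp} gives
\[
b_2=-Q_s,\qquad b_1=-Q-aQ_s,\qquad \sigma=\frac{\kappa-aQ}{s}+aQ_s .
\]
The condition $\sigma=2b_2y$ becomes $aQ-\kappa=s(a+2y)Q_s$. Its solutions for $y=-a$ and for $y=s$ are the two functions in (III). Conversely, these metrics admit the solution $A=\mathrm{diag}(r^2,-a,0,0)$ by gluing, and satisfy the rank condition by \eqref{ric2}.

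For a non-null Maxwell field, $\Ric$ must be scalar on the base, so $b_2=0$ and $\sigma\neq0$. By \eqref{bianchi}, $b_1$ is constant. The scalar curvature is $12b_1+2\sigma=4\Lambda$, so $\sigma$ is constant too. Now \eqref{bianchi} gives $\psi=0$, a contradiction.

\subsection{The case of a triple eigenvalue}

Replacing $A$ by $\pm A$, we get from \eqref{split}
\[
A=f(t)^2\oplus N,\qquad g=\pm dt^2+f^2h-h(N\cdot,\cdot),\qquad f'\ne0 .
\]
Here $N$ is a nilpotent solution of \eqref{basic}, of rank $\le1$, for the 3-dimensional metric $h$. Since $\tr N=0$, it is parallel. Conversely, by gluing, such data always define a solution with $\lambda\ne0$.

We recall the Ricci tensor of a metric $\varepsilon dt^2+\gamma_t$. With $S=\frac12\gamma^{-1}\partial_t\gamma$, its normal part, mixed part and tangential endomorphism are
\begin{equation}\label{gauss}
-\tr(\partial_tS+S^2),\qquad \dv_\gamma S-d\tr S,\qquad \Ric_\gamma-\varepsilon\bigl(\partial_tS+(\tr S)S\bigr).
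\end{equation}

Let $N=0$. Then $g=\varepsilon dt^2+f^2h$ and
\begin{equation}\label{ric3}
\Ric=-3\varepsilon\frac{f''}{f}\,g+\Ric_h-2\varepsilon(f'^2-ff'')h .
\end{equation}
If $\Ric-\alpha g$ has rank $\le1$, one of its two diagonal blocks vanishes. If the 3-dimensional block vanishes, then $h$ is Einstein, which gives (I). Otherwise $\Ric_h-2\varepsilon(f'^2-ff'')h$ has rank $\le1$. Then $2\varepsilon(f'^2-ff'')$ is an eigenvalue of $\Ric_h$, so it does not depend on $t$. Since $(f'^2-ff'')'=-f^2(f''/f)'$, we obtain (II).

For a non-null Maxwell field, let $\Lambda+e=-3\varepsilon f''/f$ be the eigenvalue on $\partial_t$. By \eqref{ric3}, $\Ric_h$ has the simple eigenvalue $2\varepsilon(f'^2-ff'')$, and a double eigenvalue that differs from it by $-2ef^2$. Neither depends on $t$. As above, $f''/f$ and hence $e$ are constant. Then $f$ is constant, a contradiction.

Let $N\ne0$. Then $h(N\cdot,\cdot)=-\varepsilon\,du^2$ with $du$ null and $h$-parallel, and $\partial_t$ is spacelike. In Brinkmann coordinates $h=dx^2+2\,du\,dv+H(x,u)du^2$, so $g$ has the shape (IV). By \eqref{gauss},
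\begin{equation}\label{ric4}
\Ric=-\Bigl(\frac{f''}f+\frac{2f'^2}{f^2}\Bigr)g+\frac{2(f'^2-ff'')}{f^2}\,dt^2+\Bigl(\varepsilon\frac{f''}f-\frac12H_{xx}\Bigr)du^2 .
\end{equation}
The rank condition holds if and only if the coefficient of $dt^2$ or that of $du^2$ vanishes. This is (IV). A non-null Maxwell field is impossible, since $\Ric$ has an eigenvalue of multiplicity at least three.

Formulas \eqref{ric3} and \eqref{ric4} also give the converse for (I), (II) and (IV). Theorem \ref{fluid} is proved.

\subsection{Null electromagnetic fields}\label{null}

If $F=0$ on an open subset of $U$, then $g$ is Einstein there, and has constant curvature by \cite{KM1}. It remains to treat a null field $F\ne0$. Then $\Ric-\Lambda g=k\otimes k$ with $k$ null, so Theorem \ref{fluid} applies.

Since $\Ric$ is not diagonalizable, $g$ is of type (II) with $\varepsilon=1$, or of type (IV) with $ff''=f'^2$. In both cases $f''=cf$, $\Lambda=-3c$, and $k$ is a 1-form on the fibre that does not depend on $t$. Put $dz=dt/f$.

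We claim that there are functions $u,x$ on the fibre such that $k$ is proportional to $du$, and $g$ restricts to $f^2(dz^2+dx^2)$ on the level sets of $u$. In (IV) this is evident. In (II) we use the Mariot--Robinson theorem \cite[Ch.~7]{ES}: the principal null congruence of a null Maxwell field is geodesic and shear-free. Both properties pass to the conformal metric $dz^2+h$. A null geodesic congruence in dimension three is orthogonal to a family of surfaces, which gives $u$. Its flow preserves $dz^2$ and the conformal class of $dz^2+h$ on $u=\const$. So it preserves the restriction of $h$ to $u=\const$, which is therefore of the form $dx^2$.

With $\zeta=z+ix$ we can now write $F=du\wedge\mathrm{Re}(\Phi\,d\zeta)$ and $*F=\pm du\wedge\mathrm{Im}(\Phi\,d\zeta)$. Maxwell's equations say that $\Phi=\Phi(\zeta,u)$ is holomorphic in $\zeta$. Einstein's equation says that $k\otimes k=f^{-2}|\Phi|^2du^2$. Hence
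\[
\log|\Phi|=\log|f|+\omega(x,u)
\]
for some function $\omega$. The left-hand side is harmonic in $(z,x)$, and $(\log|f|)_{zz}=ff''=cf^2$. So $cf^2+\omega_{xx}=0$. As $f$ is not constant, $c=0$ and $\omega=\alpha(u)x+\beta(u)$.

This excludes (IV), where $c=(f'/f)^2$. Thus $\Lambda=0$, and we may take $f=t$ and $z=\log t$. Then $\Phi$ is as in \eqref{wave}, and \eqref{EM} reduces to
\begin{equation}\label{h3}
\Ric_h=2h+e^{2\alpha x+2\beta}du^2 .
\end{equation}

To solve this, note that $h-dx^2$ is the symmetric product of $du$ and a 1-form. Choose an integrating factor for that form on the surfaces $u=\const$. This gives coordinates in which $h=dx^2+Y(2\,du\,dv+\hat H\,du^2)$. We apply \eqref{gauss} with $x$ in place of $t$. Here $S=s\,\Id+\frac12\hat H_x\,\partial_v\otimes du$, where $s=Y_x/(2Y)$.

The $xx$- and $xv$-components of \eqref{h3} are $s_x+s^2=-1$ and $s_v=0$. So $s=-\tan(x-x_0(u))$. The function $s$ is characterized by $[\grad x,\grad u]=-2s\grad u$, so it is unchanged when we replace $x$ by $x-x_0(u)$ and choose $v$ anew. We may therefore assume $x_0=0$ and, after a further change of $v$, that $Y=\cos^2x$.

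The remaining components of \eqref{h3} are
\[
\hat H_{xv}=0,\qquad \hat H_{vv}=2,\qquad -\tfrac12(\cos^2\!x\,\hat H_x)_x=e^{2\alpha x+2\beta}.
\]
Adding a function of $u$ to $v$, we reach $\hat H=v^2+H(x,u)$, which is \eqref{wave}. The same computation shows that \eqref{wave} solves \eqref{EM}. This metric is a warped product with nonconstant $f$, so it has a geodesically but not affinely equivalent metric. Theorem \ref{maxwell} is proved.

\section{Counterexample for $\nu=0$ and proof of Corollaries \ref{cor1}, \ref{cor2}}

\subsection{Counterexample}\label{counter}

For a constant $E_0>0$ and large $r$, consider
\[
g=\frac{dr^2}{1-2E_0r^{2-m}}+r^2\bigl(-d\tau^2+\cosh^2\!\tau\;g_{S^{m-1}}\bigr).
\]
The hypersurface $\tau=0$ carries the time-symmetric Schwarzschild data, so $E>0$ and $P=0$. The curvature of $g$ along it is $O(r^{-m})$, so \eqref{AF} holds with $\nu=0$. Yet $g$ is a warped product over a line, and is therefore not geodesically rigid.

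\subsection{Proof of the corollaries}

Under the assumptions of Corollary \ref{cor1}, the positive mass theorem in the form of \cite[Theorem 1.2]{BC} says that either $E>|P|$, or the Cauchy data are those of a hypersurface in Minkowski space. In the first case Theorem \ref{main} applies. In the second case $T_{00}=0$ on the Cauchy surface, so $T=0$ there by the dominant energy condition. By the conservation theorem \cite[\S4.3]{HE}, $T=0$ on $M$. Uniqueness for the vacuum Cauchy problem shows that $g$ is flat.

For Corollary \ref{cor2}, suppose that $U\ne\varnothing$ and go through the list of Theorem \ref{fluid}. We have $\Ric=(\rho+p)u\otimes u+\frac12(\rho-p)g$.
\begin{itemize}
\item In (I), $u$ is directed along $\partial_t$. So $g$ is FLRW and the vorticity vanishes.
\item In (II), formula \eqref{ric3} shows that $\rho-p$ is constant and that $f^2(\rho+p)$ does not depend on $t$. So $p$ is not constant.
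\item In (III), $u$ is directed along $\partial_r$ in the first family and along $\partial_z$ in the second, so the vorticity vanishes. In the first family $p=3\kappa/a+D(r^2-a)/r^4$, with $D\ne0$. In the second, Euler's equation gives $2\,dp=-(\rho+p)\,d\log|r^2+a|$. In neither is $p$ constant.
\item Type (IV) is excluded by \eqref{ric4}, because $u$ is timelike.
\end{itemize}
Each possibility contradicts both hypotheses of the corollary. Hence $U$ is empty.

\end{document}
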